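\documentclass{amsart}
\usepackage{amssymb}

\newcounter{counter}
\newtheorem{Lemma}[counter]{Lemma}
\newtheorem{Prop}[counter]{Proposition}
\newtheorem{Thm}[counter]{Theorem}
\newtheorem{Cor}[counter]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
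\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}

\title[Group gradings on parabolic subalgebras]{Group gradings on parabolic subalgebras and block-triangular matrices over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the gradings by any group $G$ on the Lie algebra of upper block-triangular matrices over any field. The answer is given in terms of graded-division algebras and hermitian forms, and by explicit discrete invariants when the field is algebraically closed.

This follows from a theorem on the parabolic subalgebras $\fp$ of the Lie algebra $\fs$ of an absolutely simple adjoint group of any type. Every $G$-grading on $\fp$ has commutative support and extends uniquely to $\fs$, and the isomorphism classes correspond to those of certain $(\Z\times G)$-gradings on $\fs$. The characteristic is unrestricted in types $A_r$ ($r\ge2$), $D_r$ and $E_r$. In the other types we exclude characteristic $2$, and in type $G_2$ also characteristic $3$.

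We also prove that, in characteristic different from $2$, the Jordan algebra of upper block-triangular matrices of size $n\ge 3$ has no gradings with non-commutative support. This settles a question left open by M.~Kochetov and F.~Yasumura and gives the Jordan classification for all groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $U=UT(n_1,\dots,n_s)\subset M_n(\F)$ be the algebra of upper block-triangular matrices over a field $\F$. Its gradings as an associative algebra were studied in \cite{VZ,BFD,Y,DGK}. Kochetov and Yasumura \cite{KY} classified the gradings on the Lie algebra $U^{(-)}$ and on its zero-trace subalgebra $U_0$, for $\F$ algebraically closed of characteristic $0$, and proved that the support of a grading on $U_0$ is commutative. Over the same fields they classified the abelian group gradings on the Jordan algebra $U^{(+)}$, leaving open whether it has gradings with non-commutative support. To our knowledge, the Lie and Jordan problems over other fields have been solved only for the two extreme shapes. Triangular matrices are treated by Koshlukov and Yasumura in \cite{KoY1,KoY3} as a Lie algebra, over any field, and in \cite{KoY2} as a Jordan algebra (see \cite{KSY} for infinite-dimensional versions). For a single block, abelian groups and characteristic different from $2$, see \cite{BK,EK,EKR}.

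Here we remove all assumptions on the field from the classification for $U^{(-)}$ and $U^{(-)}/\F1$. At the same time, we extend the main theorem of \cite{KY} to parabolic subalgebras of all Dynkin types, split or not, under the mild condition $(*)$ stated in Section \ref{prelim}. The idea of comparing $G$-gradings on the subalgebra with $(\Z\times G)$-gradings on the ambient algebra is taken from \cite{KY}, where group schemes are also used in the associative case. The Lie arguments there rest on a graded Levi decomposition, which is not available in positive characteristic. We use instead the automorphism group scheme and a property of minimal generating sets. For the Jordan algebra we show that non-commutative supports occur exactly when $n=2$.

Some cases are not covered. When the characteristic $p$ divides $n$, the algebra $U_0$ is not isomorphic to $U^{(-)}/\F1$, and we classify its gradings only for $n\ge5$. This leaves out $(n,p)=(2,2),(3,3),(4,2)$ for $U_0$. Outside type $A$, we do not treat the characteristics excluded by $(*)$; an example shows that this condition cannot simply be dropped.

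Section \ref{prelim} fixes the notation. In Section \ref{Lie} we prove the main result on parabolic subalgebras (Theorem \ref{main}), and in Section \ref{block} we make it explicit for block-triangular matrices (Theorem \ref{anyfield} and Corollary \ref{closed}). The commutativity of the support (Theorem \ref{commLie}) is proved in Section \ref{commut}, independently of the two preceding sections. Section \ref{Jordan} deals with the Jordan algebra (Theorem \ref{commJordan} and Corollary \ref{classJordan}), and Section \ref{center} with the effect of the center (Theorem \ref{withcenter}).

\section{Preliminaries on gradings and parabolic subalgebras}\label{prelim}

Throughout, $\F$ is a field of characteristic $p\ge0$ and algebras are finite-dimensional. A \emph{$G$-grading} on an algebra $A$ is a decomposition $A=\bigoplus_{g\in G}A_g$ with $A_gA_h\subset A_{gh}$. Its \emph{support} is $\{g\mid A_g\neq0\}$. Two gradings are \emph{isomorphic} if an automorphism of $A$ carries each component of the first onto the component of the same degree of the second. In a Lie or Jordan algebra, homogeneous elements with nonzero product have commuting degrees.

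For abelian $G$, let $G^D$ be the diagonalizable group scheme with character group $G$. Then $G$-gradings on $A$ are the same as homomorphisms $G^D\to\AAut(A)$, and isomorphism of gradings is conjugacy under $\AAut(A)(\F)$ \cite[\S1.4]{EK}. A homomorphism of affine algebraic group schemes with smooth source is an isomorphism if it is bijective on $\overline\F$-points and on Lie algebras \cite[Appendix A]{EK}.

Let $\bS$ be an absolutely simple algebraic group of adjoint type over $\F$, let $\bP\subset\bS$ be a parabolic $\F$-subgroup (possibly $\bS$ itself), and let $\fs$ and $\fp$ be their Lie algebras. We assume:
\begin{itemize}
\item[$(*)$] $p\ne2$ if $\bS$ has type $A_1$, $B_r$, $C_r$, $F_4$ or $G_2$, and $p\ne3$ if it has type $G_2$.
\end{itemize}

Fix a Levi $\F$-subgroup of $\bP$. Over $\overline\F$, choose a maximal torus $\bT$ in it and a Borel subgroup $\bB$ with $\bT\subset\bB\subset\bP$. Let $\Phi$, $\Delta$ and $Q$ be the roots, the simple roots and the root lattice, and let $e_\alpha$ be Chevalley root vectors. Since $\bS$ is adjoint, the Lie algebra of $\bT$ is $\ft=\Hom(Q,\overline\F)$. Let $\Sigma\subset\Delta$ consist of the simple roots that are not roots of the Levi subgroup, and let the \emph{level} of a root be the sum of its coefficients at $\Sigma$. The level defines the \emph{natural $\Z$-grading} $\fs=\bigoplus_m\fs_m$. It depends only on $\bP$ and the Levi subgroup, so it is defined over $\F$. We have $\fp=\bigoplus_{m\ge0}\fs_m$. Put $\fn=\bigoplus_{m>0}\fs_m$, and let $\Psi$ be the set of roots of nonnegative level.

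For $\bS=\mathbf{PGL}_n$, the parabolic subalgebras are the algebras $U^{(-)}/\F1$, and $(*)$ excludes only $n=p=2$. If $p\nmid n$, then $\fp\simeq U_0$. If $p\mid n$, then $U_0/\F1=\fp\cap[\fs,\fs]$ has codimension $1$ in $\fp$. To treat both algebras at once, \emph{we let $\fq$ denote either $\fp$, for any $\bS$ as above, or $U_0/\F1$ with $p\mid n$ and $n\ge5$.} Over $\overline\F$, the algebra $\fq$ is spanned by $\fh=\fq\cap\ft$ and the $e_\alpha$ with $\alpha\in\Psi$. Put $h_\alpha=[e_\alpha,e_{-\alpha}]\in\fh$.

\begin{Lemma}\label{roots}
The following hold over $\overline\F$.
\begin{enumerate}
\item[(i)] If $\alpha,\beta,\alpha+\beta\in\Phi$, then $[e_\alpha,e_\beta]\ne0$. If $\alpha,\beta\in\Phi$ are neither orthogonal nor proportional, then $\beta(h_\alpha)\ne0$. Each $h_\alpha$ is nonzero.
\item[(ii)] Distinct elements $\alpha,\beta\in\Phi\cup\{0\}$ have distinct restrictions to $\fh$, unless $p=2$ and $\beta=-\alpha$.
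\item[(iii)] If $p=2$ and $\pm\alpha\in\Psi$, then there is $\gamma\in\Psi\setminus\{\pm\alpha\}$ such that $\gamma-\alpha\in\Phi$ and $\gamma+\alpha\notin\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Normalize the short roots to have length $1$, and let $k\in\{1,2,3\}$ be the squared length of the long roots. By $(*)$, either $p=0$ or $p>k$.

(i) The structure constants and Cartan integers in question are nonzero integers of absolute value at most $k$. This also gives $h_\alpha\ne0$ in rank at least $2$. In rank $1$, use $\alpha(h_\alpha)=2\neq0$.

(ii) If the restrictions agree, then $\alpha-\beta\in pQ$. This is clear for $\fh=\ft$. In the zero-trace case, the $n\ge5$ coordinates of $\alpha-\beta\in\Z^n$ are congruent modulo $p$ and at most four are nonzero, so all are divisible by $p$. Nonzero elements of $Q$ have length at least $1$, so $k<p\le|\alpha-\beta|\le2\sqrt k$. This forces $k=1$, $p=2$ and $\beta=-\alpha$.

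(iii) Here $\Phi$ is simply laced of rank at least $2$. Take a root $\gamma\ne\pm\alpha$ not orthogonal to $\alpha$. Changing its sign if necessary, assume $\gamma\in\Psi$. The reflection in $\alpha$ preserves levels, so we may also assume $\langle\gamma,\alpha^\vee\rangle=1$.
\end{proof}

By (i), the algebra $\fq$ is generated by $\fh$, the $e_\alpha$ with $\alpha\in\Delta$, and the $e_{-\alpha}$ with $\alpha\in\Delta\setminus\Sigma$.

\section{Lie case}\label{Lie}

Let $\bA$ be the normalizer of $\bP$ in $\AAut(\bS)$. Over $\overline\F$ we have $\bA=\bP\rtimes\Theta$, where $\Theta$ is the group of diagram automorphisms preserving $\Sigma$. Thus $\bA$ is smooth with Lie algebra $\fp$, and it acts on $\fq$. We first show that it accounts for all automorphisms of $\fq$. Results of this kind are classical for simple Lie algebras \cite{St} and for derivations of Borel and parabolic subalgebras \cite{LL,To}; we need a version for group schemes that includes small characteristics.

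\begin{Lemma}\label{der}
The map $\ad:\fp\to\Der(\fq)$ is bijective.
\end{Lemma}

\begin{proof}
We may assume $\F=\overline\F$. The kernel is $\bT$-stable. It contains no root vector, by Lemma \ref{roots}(ii), and no nonzero element of $\ft$, since $\Delta$ is a basis of $Q$. So the map is injective.

For surjectivity, it suffices to consider a derivation $d$ of weight $\mu\in Q$ with respect to $\bT$. For $h\in\fh$ we have $\mu(h)d=[\ad h,d]=-\ad d(h)$. Hence $d$ is inner unless $\mu$ vanishes on $\fh$. Assume that it does; then $d(\fh)=0$.

Suppose $\mu=0$. Then $d(e_\alpha)=c_\alpha e_\alpha$, and subtracting an element of $\ad\ft$ we may assume $c_\alpha=0$ for $\alpha\in\Delta$. For $\alpha\in\Delta\setminus\Sigma$ we get $0=d(h_\alpha)=c_{-\alpha}h_\alpha$. So $d$ vanishes on the generators of $\fq$.

Suppose $\mu\ne0$ and $d(e_\alpha)\ne0$. The weights $\alpha$ and $\alpha+\mu$ of $\fq$ agree on $\fh$, so $p=2$ and $\mu=-2\alpha$. Thus $d(e_\alpha)=ce_{-\alpha}$ with $c\ne0$, and $d$ kills the other root vectors. With $\gamma$ as in Lemma \ref{roots}(iii), we obtain $0=d[e_\alpha,e_\gamma]=c[e_{-\alpha},e_\gamma]\ne0$, a contradiction.
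\end{proof}

\begin{Prop}\label{aut}
The homomorphism $\bA\to\AAut(\fq)$ is an isomorphism. In particular, $\AAut(\bS)\simeq\AAut(\fs)$. Moreover, $\bA$ is the stabilizer of $\fp$ in $\AAut(\fs)$.
\end{Prop}

\begin{proof}
Again let $\F=\overline\F$. By Lemma \ref{der}, the kernel is a finite \'etale normal subgroup, so it centralizes the connected group $\bP$. An automorphism of $\bS$ that is trivial on $\bP$ fixes a pinning, so the kernel is trivial. Since $\dim\Der(\fq)=\dim\bP$, it follows that $\AAut(\fq)$ is smooth with identity component $\bP$.

Let $\phi$ be an automorphism of $\fq$. It normalizes $\bP$, and after multiplying by an element of $\bP$ we may assume that it normalizes $\bB$ and $\bT$. The induced automorphism of $Q$ preserves the positive roots and $\Psi$. Hence it is an automorphism of $\Phi$ preserving $\Delta$ and $\Sigma$. Multiplying by elements of $\Theta$ and $\bT$, we may assume that $\phi$ centralizes $\bT$ and fixes $e_\alpha$ for all $\alpha\in\Delta$. Then $\phi$ preserves $\fh$, and $\alpha(\phi(h))=\alpha(h)$ for all $\alpha\in\Delta$, so $\phi$ is the identity on $\fh$. As $h_\alpha\neq0$, it also fixes $e_{-\alpha}$ for $\alpha\in\Delta\setminus\Sigma$. Hence $\phi=1$, which proves the first claim. The second is the case $\bP=\bS$.

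The stabilizer of $\fp$ contains $\bA$. Its Lie algebra is the normalizer of $\fp$ in $\fs$, which is $\fp$ because no root vanishes on $\ft$. So the stabilizer is smooth with identity component $\bP$. It therefore normalizes $\bP$ and equals $\bA$.
\end{proof}

Let $\bC\subset\AAut(\fs)$ be the stabilizer of all the subspaces $\fs_m$, and let $\bN$ be the unipotent radical of $\bP$. Over $\overline\F$, the group $\bC$ is the semidirect product of the Levi subgroup and $\Theta$. Hence $\bA=\bN\rtimes\bC$. Let $\pi:\bA\to\bC$ be the projection.

\begin{Lemma}\label{canonical}
If $G$ is abelian, every homomorphism $\rho:G^D\to\bA$ is conjugate to $\pi\rho$ by an element of $\bN(\F)$.
\end{Lemma}

\begin{proof}
By \cite[Exp.~XXVI, Proposition 2.1]{SGA}, there is a finite filtration $\bN=\bN_0\supset\bN_1\supset\cdots$ by subgroups stable under the automorphisms of $\bP$, such that each $\bN_i/\bN_{i+1}$ is a vector group on which these automorphisms act linearly. As $\bN_{i+1}$ is an iterated extension of vector groups, the map $\bN_i(\F)\to(\bN_i/\bN_{i+1})(\F)$ is onto.

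Write $\rho(x)=c(x)\,\pi\rho(x)$ and suppose that $c$ takes values in $\bN_i$. Its image $\bar c$ in $\bN_i/\bN_{i+1}$ is a $1$-cocycle of $G^D$ with values in a linear representation. Diagonalizable group schemes have no higher cohomology \cite[Lemma I.4.3]{Jan}, so $\bar c(x)=v-x\cdot v$ for some $\F$-point $v$. Lift $v$ to $u\in\bN_i(\F)$. Then $u^{-1}\rho u$ has the same projection to $\bC$, and its cocycle takes values in $\bN_{i+1}$. The lemma follows by induction.
\end{proof}

The following terminology is adapted from \cite{KY}.

\begin{Def}
Put $G^\#=\Z\times G$. A $G^\#$-grading on $\fs$ is \emph{admissible} if forgetting the $G$-degree gives the natural $\Z$-grading. An isomorphism class is \emph{admissible} if one of its members is.
\end{Def}

\begin{Thm}\label{main}
Let $\F$ be any field, let $\bS$ satisfy $(*)$, and let $G$ be any group.
\begin{enumerate}
\item[(i)] Every $G$-grading on $\fp$ extends to exactly one $G$-grading on $\fs$.
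\item[(ii)] Restricting to $\fp$ and forgetting the $\Z$-degree is a bijection from the admissible isomorphism classes of $G^\#$-gradings on $\fs$ onto the isomorphism classes of $G$-gradings on $\fp$.
\item[(iii)] If $p\mid n$ and $n\ge5$, then restriction is a bijection from the $G$-gradings on $U^{(-)}/\F1$ onto those on $U_0/\F1$. It induces a bijection of isomorphism classes.
\end{enumerate}
\end{Thm}

\begin{proof}
First let $G$ be abelian. By Proposition \ref{aut}, the homomorphisms $G^D\to\bA$ correspond to the $G$-gradings on $\fq$, for either choice of $\fq$, and also to the $G$-gradings on $\fs$ in which $\fp$ is graded. This gives (i) and (iii).

Admissible gradings correspond to homomorphisms $G^D\to\bC$, and two of them are isomorphic as $G^\#$-gradings if and only if they are conjugate under $\bC(\F)$. So the map in (ii) is well defined, and it is onto by Lemma \ref{canonical}. If two homomorphisms into $\bC$ are conjugate by $a\in\bA(\F)$, then they are conjugate by $\pi(a)$. So the map is injective.

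For arbitrary $G$, Theorem \ref{commLie} below shows that every grading on $\fq$, $\fp$ or $\fs$ is a grading by an abelian subgroup. By uniqueness in the abelian case, the supports of a grading and of its extension generate the same subgroup. Since isomorphic gradings have equal supports, the general case follows.
\end{proof}

\section{Block-triangular case}\label{block}

We now describe the gradings on $L=U^{(-)}/\F1$. By Theorem \ref{commLie}, we may take $G$ abelian. Assume $n\ge3$; the case $n=2$ is discussed in Section \ref{center}.

A \emph{graded-division algebra} is a graded unital associative algebra $D$ whose nonzero homogeneous elements are invertible. Its support $T$ is a finite subgroup. A graded right $D$-module is free, and it is determined by the function $\kappa:G/T\to\Z_{\ge0}$ that counts the members of a homogeneous basis with degree in a given coset. Write $|\kappa|$ for the rank, and put $(g\kappa)(x)=\kappa(g^{-1}x)$ and $\bar\kappa(x)=\kappa(x^{-1})$. We use the following facts, valid over any field (see \cite[\S2.1 and Theorem 2.57]{EK} and \cite[\S3.2]{EKR}).
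\begin{enumerate}
\item[(a)] Every graded-simple associative algebra has the form $\End_D(V)$. Every graded isomorphism $\End_D(V)\to\End_{D'}(V')$ is induced by a graded isomorphism $D\to D'$ and a semilinear bijection $V\to V'$ that shifts all degrees by the same element.
\item[(b)] A degree-preserving involution of $\End_D(V)$ is the adjunction with respect to a nondegenerate homogeneous form $h:V\times V\to D$, which is hermitian or skew-hermitian for a degree-preserving involution $\varphi_0$ of $D$. The sesquilinear forms that give the same adjunction are the $dh$ with $d\in D$ nonzero and homogeneous, $\varphi_0$ being replaced by $\Int(d)\varphi_0$.
\end{enumerate}
Here $h$ has degree $g_0$ if $h(V_a,V_b)\subset D_{g_0ab}$ for all $a,b$. Let $\varphi$ denote the exchange involution $(a,b)\mapsto(b,a)$ on $M_n\times M_n^\op$ and on $U\times U^\op$. We identify $U^{(-)}$ with $\{(a,-a)\mid a\in U\}$ and $U^{(+)}$ with $\{(a,a)\mid a\in U\}$. There are two constructions.

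\smallskip
\textbf{Type I.} Take a graded-division algebra $D$ that is isomorphic to $M_\ell(\F)$ as an ungraded algebra, and graded $D$-modules $V_1,\dots,V_s$ given by functions $\kappa_i$ with $\ell|\kappa_i|=n_i$. Then $\bigoplus_{i\le j}\Hom_D(V_j,V_i)\simeq U$ is a graded associative algebra, and it induces a grading on $L$.

\textbf{Type II.} Suppose $p\ne2$ and $n_i=n_{s+1-i}$ for all $i$. Take a graded-division algebra $D\simeq M_\ell(\F)\times M_\ell(\F)$ whose center is graded nontrivially, with a degree-preserving involution $\varphi_0$ that is nontrivial on the center. Take a graded $D$-module $V=V_1\oplus\dots\oplus V_s$, with $V_i$ graded of rank $n_i/\ell$, and a nondegenerate homogeneous hermitian form $h$ such that $h(V_i,V_j)=0$ for $i+j\ne s+1$. With its adjunction, $\bigoplus_{i\le j}\Hom_D(V_j,V_i)$ is isomorphic to $(U\times U^\op,\varphi)$. This gives a grading on $U^{(-)}$, and hence on $L$.

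\begin{Thm}\label{anyfield}
Let $\F$ be any field, $G$ an abelian group and $n\ge3$. Every $G$-grading on $L$ is isomorphic to a grading of exactly one of the two types.
\begin{enumerate}
\item[(I)] Two gradings of Type I are isomorphic if and only if, for some $g\in G$, either $D'\simeq D$ and $\kappa_i'=g\kappa_i$ for all $i$, or $D'\simeq D^\op$ and $\kappa'_i=g\bar\kappa_{s+1-i}$ for all $i$. The isomorphisms here are of graded algebras.
\item[(II)] Two gradings of Type II are isomorphic if and only if there exist a graded isomorphism $\psi:D\to D'$, a homogeneous $d\in D'$, and a $\psi$-semilinear bijection $\theta:V\to V'$ shifting all degrees by the same element, such that $\theta(V_i)=V'_i$ for all $i$ and $h'(\theta v,\theta w)=d\,\psi(h(v,w))$ for all $v,w\in V$.
\end{enumerate}
\end{Thm}

\begin{proof}
Let $R=M_n\times M_n^\op$. The automorphisms of $(R,\varphi)$ are given by the automorphisms and anti-automorphisms of $M_n$, and
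\[
\AAut(R,\varphi)=\mathbf{PGL}_n\rtimes\Z_2=\AAut(\mathbf{PGL}_n)
\]
in every characteristic. By Proposition \ref{aut} and Theorem \ref{main}, we must classify the $G^\#$-gradings on $(R,\varphi)$ whose $\Z$-grading is isomorphic to the one with the block $(i,j)$ of each factor in degree $j-i$. Note that every finite subgroup of $G^\#$ lies in $G$.

Suppose the center of $R$ is graded trivially. Then the grading comes from a grading on $M_n$, which is determined up to isomorphism and passage to the opposite algebra. Write $M_n=\End_D(V)$. The $\Z$-grading is the required one exactly when, after a shift, $V=V_1\oplus\dots\oplus V_s$ with $V_i$ of $\Z$-degree $-i$ and rank $n_i/\ell$. The opposite algebra corresponds to $D^\op$ and the dual module. So (a) gives the gradings of Type I and the criterion (I).

Otherwise the center contains a homogeneous element $\zeta$ of degree $f\ne1$. The center is reduced and $2$-dimensional, so $f^2=1$ and $\zeta^2$ is a nonzero scalar. Hence $p\neq2$, and we may take $\zeta=(1,-1)$. The two simple ideals of $R$ are not graded, so $R$ is graded-simple. Apply (a) and (b). Since $\varphi_0(\zeta)=-\zeta$, replacing $h$ by $\zeta h$ if necessary makes $h$ hermitian. The condition on the $\Z$-grading again says that, after a shift, $V=\bigoplus V_i$ with $V_i$ of $\Z$-degree $-i$ and rank $n_i/\ell$. Being nondegenerate and homogeneous, $h$ pairs $V_i$ with $V_{s+1-i}$. So the grading is of Type II, and (II) follows from (a) and (b).
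\end{proof}

Now let $\F$ be algebraically closed. A graded-division algebra then has a basis $\{X_t\mid t\in T\}$ with $X_uX_v=\beta(u,v)X_vX_u$. It is determined by $T$ and the alternating bicharacter $\beta$, and it is a matrix algebra exactly when $\beta$ is nondegenerate \cite[\S2.2]{EK}. For each elementary abelian $2$-group $T$ and each $\beta$ whose radical $\langle f\rangle$ has order $2$, fix $\eta:T\to\{\pm1\}$ such that $\eta(uv)=\beta(u,v)\eta(u)\eta(v)$ and $\eta(f)=-1$. We obtain, in every characteristic, parameters of the kind found in \cite{KY} for $p=0$.

\begin{Cor}\label{closed}
Let $\F$ be algebraically closed, $G$ abelian and $n\ge3$. The isomorphism classes of $G$-gradings on $L$ are parametrized as follows.
\begin{enumerate}
\item[(I)] Tuples $(T,\beta,\kappa_1,\dots,\kappa_s)$ with $\beta$ nondegenerate and $|\kappa_i|\sqrt{|T|}=n_i$. They are taken modulo $(\kappa_i)\mapsto(g\kappa_i)$ and, if $n_i=n_{s+1-i}$ for all $i$, modulo $(\beta,(\kappa_i))\mapsto(\beta^{-1},(\bar\kappa_{s+1-i}))$.
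\item[(II)] If $p\ne2$, tuples $(T,\beta,g_0,\kappa_1,\dots,\kappa_s)$ such that
\begin{itemize}
\item $T$ is an elementary $2$-group and the radical of $\beta$ has order $2$;
\item $|\kappa_i|\sqrt{|T|/2}=n_i$ and $\kappa_i(x)=\kappa_{s+1-i}(g_0^{-1}x^{-1})$ for all $i$ and $x$;
\item if $s=2i-1$, then $\kappa_i(gT)$ is even whenever $g_0g^2\in T$ and $\eta(g_0g^2)=-1$.
\end{itemize}
They are taken modulo $(g_0,(\kappa_i))\mapsto(g^{-2}g_0,(g\kappa_i))$.
\end{enumerate}
\end{Cor}

\begin{proof}
Only (II) needs an argument; it follows the computation for simple algebras in \cite{BK,BKR}. The radical of $\beta$ is the support $\langle f\rangle$ of the center. We have $\varphi_0(X_t)=\eta'(t)X_t$, where $\eta'$ satisfies the two conditions imposed on $\eta$. Hence $\beta$ takes values $\pm1$, so $t^2\in\langle f\rangle$ for all $t\in T$. Since $\eta'(t^2)=1$, we get $t^2=1$. The character $\eta'\eta$ is trivial on $f$, so it equals $\beta(u,\cdot)$ for some $u\in T$. Replacing $h$ by $X_uh$ or $\zeta X_uh$, we may assume $\eta'=\eta$. Graded automorphisms of $D$ commute with $\varphi_0$, so the element $d$ in Theorem \ref{anyfield} must now be central and symmetric, that is, a scalar. Thus the degree $g_0$ of $h$ and the functions $\kappa_i$ are invariants, up to the stated shift.

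Let $V_{i,x}$ be the sum of the components of $V_i$ with degree in $x\in G/T$. The form pairs $V_{i,x}$ with $V_{s+1-i,g_0^{-1}x^{-1}}$. If these modules are distinct, a nondegenerate pairing exists exactly when their ranks agree, and it is unique up to isometry. If they coincide, write $x=gT$ and $t=g_0g^2\in T$. On the component of degree $g$ we have $h=bX_t$, where $b$ is a nondegenerate $\F$-bilinear form with $b(w,v)=\eta(t)b(v,w)$. Such a form is determined by the dimension $\kappa_i(x)$, which must be even if $\eta(t)=-1$ and is arbitrary otherwise.
\end{proof}

\section{Commutativity of the grading group}\label{commut}

Let $I(x)$ denote the ideal generated by $x$. In a Lie algebra graded by any group, homogeneous elements $x,y$ with non-commuting degrees satisfy $[I(x),I(y)]=0$ (see \cite{GG}, and also \cite{PRZ}). The algebra $\fq$ usually has many pairs of commuting ideals. The next lemma, which does not involve gradings, shows that they cannot come from a minimal generating set.

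\begin{Lemma}\label{minimal}
Let $\F$ be algebraically closed, and let $X$ be a generating set of $\fq$ that is minimal under inclusion. Then $[I(x),I(y)]\ne0$ for all distinct $x,y\in X$.
\end{Lemma}

\begin{proof}
First let $\Sigma=\emptyset$. It suffices to show that a nonzero ideal $I$ contains all root vectors. It is a sum of weight spaces for $\fh$, so by Lemma \ref{roots}(ii) it contains a nonzero element of $\fh$, or a root vector, or (when $p=2$) an element $ae_\alpha+be_{-\alpha}$ with $b\ne0$. In each case it contains a root vector; in the last one, use Lemma \ref{roots}(iii). If $e_\alpha\in I$, then $h_\alpha\in I$, and so $e_\beta\in I$ whenever $\beta(h_\alpha)\ne0$. Lemma \ref{roots}(i) and the irreducibility of $\Phi$ now give all root vectors.

Assume $\Sigma\ne\emptyset$. Write $\fs_1=\bigoplus_{\alpha\in\Sigma}V_\alpha$, where $V_\alpha$ is spanned by the root vectors of level $1$ whose root involves $\alpha$. The first two claims below are standard (compare \cite{ABS}).

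\textbf{Claim 1}: Every ideal of $\fq$ contained in $\fn$ is spanned by root vectors, each $V_\alpha$ is a simple $(\fq\cap\fs_0)$-module, and $[\fn,\fn]=\bigoplus_{m\ge2}\fs_m$.

The roots of $\fn$ are distinct on $\fh$. This proves the first assertion and shows that submodules of $V_\alpha$ are spanned by root vectors. A non-simple positive root $\gamma$ is a sum of two positive roots. If $e_\gamma\in V_\alpha$, one summand has level $0$, and the root vector of the other generates the same submodule as $e_\gamma$. By induction on the height, $e_\gamma$ and $e_\alpha$ generate the same submodule. If $\gamma$ has level at least $2$, then either both summands have positive level, or one of them has the same level as $\gamma$. In both cases $e_\gamma\in[\fn,\fn]$, again by induction.

\textbf{Claim 2}: $\fs_0$ acts faithfully on $\fs_1$.

The kernel is a $\bT$-stable ideal of $\fs_0$. If it contains $e_\beta$, then it contains $h_\beta\ne0$, so it is enough to show that it meets $\ft$ trivially. For $\delta\in\Delta\setminus\Sigma$, let $\gamma$ be the sum of the vertices of a shortest path from $\Sigma$ to $\delta$ in the Dynkin diagram. Both $\gamma$ and $\gamma-\delta$ are roots of level $1$. Thus the roots of level $1$ generate $Q$, and the claim follows.

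\textbf{Claim 3}: $[I(e_\alpha),I(e_\beta)]\ne0$ for distinct $\alpha,\beta\in\Sigma$.

The partial sums along the path from $\alpha$ to $\beta$ are roots. If $\gamma$ is the sum of all the vertices except $\beta$, then $e_\gamma\in I(e_\alpha)$ and $[e_\gamma,e_\beta]\neq0$.

\smallskip
For $z\in\fq$, let $\Sigma(z)=\{\alpha\in\Sigma\mid V_\alpha\subset I(z)\}$. If $z\in\fn$, then Claim 1 gives $z\in\sum_{\alpha\in\Sigma(z)}V_\alpha+[\fn,\fn]$. If $z\notin\fn$, then by Claim 2 there is $\alpha$ with $[z,V_\alpha]\not\subset[\fn,\fn]$. Claim 1, applied to $I(z)\cap\fn$, shows that this $\alpha$ lies in $\Sigma(z)$.

Since $\fn$ is nilpotent, a subalgebra $\fk$ with $\fk+[\fn,\fn]=\fq$ contains $\fn$ and so equals $\fq$. By minimality, $x,y\notin[\fn,\fn]$, and hence $\Sigma(x)$ and $\Sigma(y)$ are nonempty. Suppose $[I(x),I(y)]=0$. By Claim 3, $\Sigma(x)=\Sigma(y)=\{\alpha\}$ for some $\alpha$. Then $[x,V_\alpha]=[y,V_\alpha]=0$, so $x,y\in\fn$, and therefore $x,y\in V_\alpha+[\fn,\fn]$.

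Let $\fk$ be the subalgebra generated by $X\setminus\{y\}$. Then $\fk+\fn=\fq$, so $(\fk\cap\fn)+[\fn,\fn]$ is an ideal of $\fq$. It contains $x$, hence $V_\alpha$, hence $y$. Thus $\fk+[\fn,\fn]=\fq$ and $\fk=\fq$, contrary to minimality.
\end{proof}

\begin{Thm}\label{commLie}
Over any field, under condition $(*)$, the support of every group grading on $\fq$ generates an abelian subgroup.
\end{Thm}

\begin{proof}
Extend scalars to $\overline\F$ and choose a minimal generating subset of a homogeneous basis. By Lemma \ref{minimal}, the degrees of its elements commute. They generate a subgroup containing the support.
\end{proof}

\begin{remark}
Condition $(*)$ cannot be dropped. Let $\fp$ be a Borel subalgebra of type $C_r$, $r\ge2$, in characteristic $2$, and let $\gamma$ be the highest root. Then $[e_\alpha,e_\beta]=0$ whenever $\alpha+\beta=\gamma$. For any two elements $g,h$ of any group, we get a grading by placing $\ft$ in degree $1$, each $e_\alpha$ with $\alpha\ne\gamma$ in degree $g^{\mathrm{ht}\,\alpha}$, and $e_\gamma$ in degree $h$.
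\end{remark}

\section{Jordan case}\label{Jordan}

In this section $p\ne2$, and $A=U^{(+)}$ has the product $x\circ y=xy+yx$. (For $p=2$ this product is the commutator.) Juxtaposition denotes the matrix product. Every automorphism of $A$ is an automorphism or an anti-automorphism of $U$; see \cite{JR} for $s=1$ and \cite[Corollary 3.3]{BDW} for $s>1$.

We begin with two lemmas on ungraded algebras. In both, $\F$ is algebraically closed, $n\ge3$, and
\[
A=B\oplus M,\qquad 1\in B,\qquad B\circ B\subset B,\qquad B\circ M\subset M,\qquad M\ne0.
\]
Note that $B$ contains all polynomials in any of its elements. Recall also that every diagonalizable element of $U$ is conjugate under $U^\times$ to a diagonal matrix.

\begin{Lemma}\label{idempotent}
The only idempotents of $B$ that commute with $M$ are $0$ and $1$.
\end{Lemma}

\begin{proof}
Suppose $e$ is another one, and let $e'=1-e$. The subspaces $eUe$, $e'Ue'$ and $W=eUe'+e'Ue$ are the eigenspaces of $x\mapsto e\circ x$, so $B$ and $M$ are the sums of their intersections with them. As $M$ commutes with $e$, we have $M\cap W=0$, and so $W\subset B$. For $a\in eUe'$ and $b\in e'Ue$, the products $ab$ and $ba$ are components of $a\circ b$. Hence the ideal $I=W+W^2$ of $U$ lies in $B$.

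Let $m\in M$ lie in $eUe$ or $e'Ue'$, and let $a$ lie in $eUe'$ or $e'Ue$. One of $ma$ and $am$ is zero, and their sum lies in $M\cap W=0$. Therefore $MI=IM=0$.

We may assume that $e$ is diagonal. Then $E_{i,i+1}\in W$ for some $i$, so $I$ contains all $E_{kl}$ with $k\le i<l$. The equations $mI=Im=0$ force the first $i$ columns and the last $n-i$ rows of $m$ to vanish. Thus $M\subset I\subset B$, a contradiction.
\end{proof}

Put $K=\{a\in B\mid a\circ M=0\}$ and $K'=\{a\in B\mid aM=Ma=0\}$.

\begin{Lemma}\label{sign}
Suppose $K$ contains a non-nilpotent element $u$. Then, after conjugation in $U$, there is a non-scalar matrix $\eps=\mathrm{diag}(\eps_1,\dots,\eps_n)$, $\eps_i=\pm1$, such that
\[
B=\{a\in U\mid a\eps=\eps a\},\qquad M=\{a\in U\mid a\eps=-\eps a\},\qquad K=\F\eps\oplus K'.
\]
Moreover, $u\notin K'$ and $u\circ B=B$. In all cases, the nilpotent elements of $K$ form a subspace.
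\end{Lemma}

\begin{proof}
The element $u^2$ commutes with $M$, and so do its spectral idempotents. By Lemma \ref{idempotent}, it has a single eigenvalue, which we may scale to be $1$. In particular $u$ is invertible, so $u\notin K'$. Let $\eps$ be the semisimple part of $u$, which we may assume diagonal. Let $Y_+$ and $Y_-$ consist of the elements of $U$ that commute and anticommute with $\eps$, respectively. The operator $x\mapsto u\circ x$ is invertible on $Y_+$ and nilpotent on $Y_-$. Hence $Y_+\subset u\circ A=u\circ B\subset B$ and $M\subset Y_-$. In particular, $\eps$ is not scalar.

It follows that $M\circ M\subset B$, so the map $\sigma$ equal to $1$ on $B$ and $-1$ on $M$ is an automorphism of $A$. It fixes $Y_+$ pointwise, and $Y_+$ is not commutative because $n\ge3$. So $\sigma$ is an automorphism of the associative algebra $U$. It fixes every $E_{ii}$, so it is conjugation by a diagonal matrix, which can be taken with entries $\pm1$ since $\sigma^2=1$. This matrix centralizes $Y_+$ and is not scalar, so it is $\pm\eps$. Thus $B=Y_+$ and $M=Y_-$.

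Let $a\in K$ and $E_{ik}\in M$. In the equation $aE_{ik}=-E_{ik}a$, the left side is supported in column $k$ and the right side in row $i$. So both sides equal $a_{ii}E_{ik}=-a_{kk}E_{ik}$. Whenever $\eps_i\ne\eps_k$, one of $E_{ik}$ and $E_{ki}$ lies in $M$. Hence there is a scalar $c$ with $a_{ii}=c\eps_i$ for all $i$, and $a-c\eps\in K'$. This proves $K=\F\eps\oplus K'$.

If $c\ne0$, then $a$ acts invertibly on $M$ by left multiplication, so it is not nilpotent. We saw above that non-nilpotent elements of $K$ lie outside $K'$. So $K'$ is the set of nilpotent elements of $K$. If $K$ has no non-nilpotent element, the last assertion is trivial.
\end{proof}

\begin{Thm}\label{commJordan}
If $p\ne2$ and $n\ge3$, then the support of every group grading on $U^{(+)}$ generates an abelian subgroup.
\end{Thm}

\begin{proof}
We may assume that $\F$ is algebraically closed and that $G$ is generated by the support. The identity matrix has degree $1$. Let $Z$ be the center of $G$, let $C(g)$ be the centralizer of $g$, and write $A_H=\bigoplus_{k\in H}A_k$ for $H\subset G$. If $g\notin Z$, the two lemmas apply to
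\[
B=A_{C(g)},\qquad M=A_{G\setminus C(g)},
\]
and $K$ contains every $A_k$ with $C(k)=C(g)$.

\textbf{Claim 1}: A non-nilpotent homogeneous element $x$ has degree in $Z$.

Suppose $g=\deg x\notin Z$, and apply Lemma \ref{sign} with $u=x$. After scaling, $x\in\eps+K'$. Since $K'$ is an ideal of the associative algebra $B$, we have $x\circ a\in2\eps a+K'$ for $a\in B$. Therefore
\begin{equation}\label{key}
(x\circ a)\circ m=2\eps[a,m]\qquad(a\in B,\ m\in M).
\end{equation}
Fix a nonzero $y\in M$, homogeneous of degree $h$, and put $H=C(g)\cap C(h)$. Let $a\in B$ be homogeneous of degree $k$. If $k\notin H$, then $a\circ y=0$. If $gk\notin H$, then $(x\circ a)\circ y=0$, so $[a,y]=0$ by \eqref{key}. At least one of these cases occurs, because $g\notin H$. Hence $By=yB$, and
\[
N=\{a\in B\mid ay=ya=0\}
\]
is an ideal of $B$ containing $K'$. Also, $A_H$ commutes with $y$. The element $x\circ a$ lies in $\eps A_H+N$ if $k\in H$, in $A_H$ if $gk\in H$, and in $N$ otherwise. Since $x\circ B=B$, we conclude that
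\begin{equation}\label{span}
B=A_H+\eps A_H+N.
\end{equation}

Now let $a,a'\in A_H$ be homogeneous of degrees $k,k'$. By \eqref{key},
\[
(x\circ a)\circ(a'\circ y)=4\eps[a,a']y=-(x\circ a')\circ(a\circ y).
\]
Suppose this element is nonzero. Comparing the degrees of the two outer expressions gives $kk'=k'k$. Moreover, $gk$ commutes with $k'h$. Together these imply $gh=hg$, which is false. So $[A_H,A_H]\subset N$. As $\eps$ is central in $B$, \eqref{span} gives $[B,B]\subset N$. Letting $y$ vary, we get $[B,B]\subset K'$.

If $i<j<l$ and $\eps_i\ne\eps_l$, then one of $E_{ij}$, $E_{jl}$ lies in $[B,B]$ and the other in $M$. This is impossible, since their product is nonzero. So $\eps_i=\eps_l$ whenever $l\ge i+2$. As $\eps$ is not scalar, this forces $n=3$ and $\eps=\pm\mathrm{diag}(1,-1,1)$. Then $E_{13}\in K'$, so neither $E_{21}$ nor $E_{32}$ lies in $U$. Thus $U=UT(1,1,1)$, and $M\circ M=\F E_{13}$ is a graded subspace. But $x\circ E_{13}$ is a nonzero multiple of $E_{13}$, so $g=1$, a contradiction.

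\textbf{Claim 2}: A homogeneous element $x$ outside the Jacobson radical $J$ of $U$ has degree in $Z$.

Suppose $g=\deg x\notin Z$. Let $\tr_i$ be the trace of the $i$-th diagonal block. There are an index $i$ and a homogeneous $a$, say of degree $k$, with $\tr_i(xa)\ne0$. Then $x\circ a$ is not nilpotent, so $gk\in Z$ by Claim 1. Hence $C(k)=C(g)$ and $x,a\in K$. Both elements are nilpotent by Claim 1, and so is $x+a$ by Lemma \ref{sign}. But $\tr_i((x+a)^2)=2\tr_i(xa)\ne0$, a contradiction.

\smallskip
By Claim 2, $A_Z+J=U$. Let $e_1,\dots,e_s$ be the identity matrices of the diagonal blocks. Choose an element of $A_Z$ congruent modulo $J$ to $\sum c_ie_i$, with distinct scalars $c_i$. Its spectral idempotents lie in $A_Z$ and are simultaneously conjugate to the $e_i$. So we may assume $e_i\in A_Z$. Then $e_iUe_i=e_iA_Ze_i\subset A_Z$.

Each $A_{gZ}$ is stable under Jordan multiplication by $A_Z$. Hence, for $i<j$, the block $e_iUe_j$ is the direct sum of its intersections with the $A_{gZ}$, and these are $(e_iUe_i,e_jUe_j)$-subbimodules. The block is a simple bimodule, so it lies in a single $A_{gZ}$. Choose $t_i$ with $e_iUe_{i+1}\subset A_{t_iZ}$. Then $e_iUe_j\subset A_{t_i\cdots t_{j-1}Z}$, so $Z$ and the $t_i$ generate $G$. For $i<j<s$, the Jordan product of $e_iUe_{i+1}$ and $e_{i+1}Ue_{j+1}$ is nonzero, so $t_i$ commutes with $t_{i+1}\cdots t_j$. By induction on $j$, it commutes with $t_j$. Therefore $G$ is abelian.
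\end{proof}

\begin{Cor}\label{classJordan}
Let $\F$ be any field with $p\ne2$, let $n\ge3$, and let $G$ be any group. The $G$-gradings on $U^{(+)}$ are in bijection with those on $U^{(-)}/\F1$, compatibly with isomorphism. Thus they are classified by Theorem \ref{anyfield} and Corollary \ref{closed}, with $\{(a,a)\}$ in place of $\{(a,-a)\}$ in Type II.
\end{Cor}

\begin{proof}
By Theorems \ref{commLie} and \ref{commJordan}, it suffices to show that the action of $\bA$ on $\{(a,a)\mid a\in U\}$ gives an isomorphism $\bA\to\AAut(A)$. We may assume $\F=\overline\F$.

The points of $\bA$ are the automorphisms and anti-automorphisms of $M_n$ preserving $U$, and they act faithfully on $U$. Every automorphism of $U$ is inner \cite[Corollary 5.4.10]{Ch}. If $U$ has an anti-automorphism, then $n_i=n_{s+1-i}$ for all $i$, and the reflection in the secondary diagonal is one. So our map is bijective on points.

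It remains to show that every derivation $d$ of $A$ lies in $\ad U\simeq\fp$. Applying $d$ to the Jordan products of the $E_{ii}$ gives $d(E_{ii})=d(E_{ii})\circ E_{ii}$ and $E_{ii}(d(E_{ii})+d(E_{jj}))E_{jj}=0$ for $i\neq j$. It follows that $d(E_{ii})=[a,E_{ii}]$ for $a=\sum_jd(E_{jj})E_{jj}$. So we may assume that $d$ kills all $E_{ii}$. For $i\neq j$, we then have $d(E_{ij})\in\F E_{ij}+\F E_{ji}$ and $E_{ij}\circ d(E_{ij})=0$, so $d(E_{ij})=c_{ij}E_{ij}$. Applying $d$ to $E_{1i}\circ E_{ij}$ gives $c_{ij}=c_{1j}-c_{1i}$, where $c_{11}=0$. Hence $d$ is the commutator with a diagonal matrix.
\end{proof}

\begin{remark}
The bound $n\ge3$ is sharp. For $n=2$, we have $A=\F1\oplus U_0$ with $x\circ y=\tr(xy)1$ on $U_0$. By the Cayley--Hamilton identity, homogeneous elements of degree different from $1$ have trace zero. So the gradings on $A$ are the vector space gradings on $U_0$ in which the components of degrees $g$ and $h$ are orthogonal unless $gh=1$ (compare \cite{KM}). For example, give $E_{11}-E_{22}$ a degree $f$ of order $2$, give $E_{12}$ any degree $g$, and give $E_{21}$, if present, the degree $g^{-1}$. Here $f$ and $g$ need not commute.
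\end{remark}

\section{Gradings and the center}\label{center}

Finally, we pass from the quotients to $U^{(-)}$ and $U_0$. We use two facts from \cite[\S7]{KY}, valid for any group and any field. Let $\psi$ be an isomorphism of Lie algebras, both $G$-graded, which induces a graded isomorphism modulo the centers. Then $\psi$ is graded on the derived algebras. If $\psi$ is also graded on the centers, then the two algebras are isomorphic as graded algebras.

\begin{Thm}\label{withcenter}
Let $\F$ be any field and $G$ any group. Let $\tilde L$ be either $U^{(-)}$ with $n\ge3$, or $U_0$ with $p\mid n$ and $n\ge5$. A $G$-grading on $\tilde L$ is determined up to isomorphism by the isomorphism class of the induced grading on $\tilde L/\F1$ and the degree $z$ of the identity matrix. Every class occurs.

If $p\nmid n_i$ for some $i$, then $z\in G$ is arbitrary. If $p\mid n_i$ for all $i$, then $z=1$ for Type I, and for Type II the element $z$ is the nontrivial degree $f$ in the center of $D$.
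\end{Thm}

\begin{proof}
The quotient $\tilde L/\F1$ is one of the algebras $\fq$, so the center of $\tilde L$ is $\F1$, and it is graded. By Proposition \ref{aut}, the automorphisms of $\fq$ come from $\bA$, which acts on $\tilde L$. So they lift, and the second fact above gives the first assertion. The constructions of Section \ref{block} realize every class, with $z=1$ in Type I and $z=f$ in Type II.

The derived algebra of $\tilde L$ consists of the matrices whose diagonal blocks all have trace zero. It contains $1$ exactly when $p$ divides every $n_i$. In that case $z$ is determined by the grading on the quotient, by the first fact above. Otherwise $\F1$ has a graded complement containing the derived algebra. This complement is an ideal, so the degree of $1$ can be changed at will.
\end{proof}

\begin{remark}
It remains to consider $U^{(-)}$ and $L=U^{(-)}/\F1$ for $n=2$. If $p\ne2$, then $\AAut(\mathbf{PGL}_2)=\mathbf{PGL}_2$. The proofs of Theorems \ref{anyfield} and \ref{withcenter} apply, with only Type I present and only the first alternative in (I), and $z$ is arbitrary.

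Let $p=2$. Then $W=[L,L]$ is abelian of dimension $3-s$ and codimension $1$, and every element outside $W$ acts on it as a nonzero scalar. A homogeneous element outside $W$ therefore has degree $1$. So the gradings on $L$ are classified by the vector space gradings on $W$. For $s=1$, their support need not be commutative.

If $s=2$, then $U^{(-)}\simeq L\times\F1$, and the degree of $1$ is a free additional parameter. If $s=1$, take a homogeneous $a\in U^{(-)}$ of trace $1$. It has degree $1$, and $\ad a$ projects $\mathfrak{sl}_2$ onto a graded complement of $\F1$. This complement has a homogeneous basis $v_1,v_2$ with $[a,v_i]=v_i$ and $[v_1,v_2]=1$. Thus the gradings on $U^{(-)}$ are classified by the unordered pairs $\{\deg v_1,\deg v_2\}$ of commuting elements of $G$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ABS} H. Azad, M. Barry, G. Seitz, \emph{On the structure of parabolic subgroups}, Comm. Algebra \textbf{18} (1990), 551--562.
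\bibitem{BK} Y. Bahturin, M. Kochetov, \emph{Classification of group gradings on simple Lie algebras of types $\mathcal A$, $\mathcal B$, $\mathcal C$ and $\mathcal D$}, J. Algebra \textbf{324} (2010), 2971--2989.
\bibitem{BKR} Y. Bahturin, M. Kochetov, A. Rodrigo-Escudero, \emph{Gradings on classical central simple real Lie algebras}, J. Algebra \textbf{506} (2018), 1--42.
\bibitem{BDW} C. Boboc, S. D\u asc\u alescu, L. van Wyk, \emph{Jordan isomorphisms of 2-torsionfree triangular rings}, Linear Multilinear Algebra \textbf{64} (2016), 290--296.
\bibitem{BFD} A. Borges, C. Fidelis, D. Diniz, \emph{Graded isomorphisms on upper block triangular matrix algebras}, Linear Algebra Appl. \textbf{543} (2018), 92--105.
\bibitem{Ch} W. S. Cheung, \emph{Mappings on triangular algebras}, Ph.D. thesis, University of Victoria, 2000.
\bibitem{SGA} M. Demazure, A. Grothendieck, \emph{Sch\'emas en groupes III} (SGA 3), Lecture Notes in Math. 153, Springer, 1970.
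\bibitem{DGK} D. Diniz, J. L. Galdino da Silva, P. Koshlukov, \emph{Gradings on block-triangular matrix algebras}, Proc. Amer. Math. Soc. \textbf{152} (2024).
\bibitem{EK} A. Elduque, M. Kochetov, \emph{Gradings on simple Lie algebras}, Math. Surveys Monogr. 189, Amer. Math. Soc., 2013.
\bibitem{EKR} A. Elduque, M. Kochetov, A. Rodrigo-Escudero, \emph{Gradings on associative algebras with involution and real forms of classical simple Lie algebras}, arXiv:2105.13666.
\bibitem{GG} E. Garc\'{\i}a, M. G\'omez Lozano, \emph{Abelian gradings in Lie algebras}, arXiv:1105.2237.
\bibitem{JR} N. Jacobson, C. E. Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.
\bibitem{Jan} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.
\bibitem{KY} M. Kochetov, F. Yasumura, \emph{Group gradings on the Lie and Jordan algebras of block-triangular matrices}, J. Algebra \textbf{537} (2019), 147--172; arXiv:1811.05870.
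\bibitem{KM} P. Koshlukov, F. Martino, \emph{Gradings and graded identities for the Jordan algebra of upper triangular matrices of order two}, J. Pure Appl. Algebra \textbf{216} (2012), 2524--2532.
\bibitem{KSY} P. Koshlukov, W. Sch\"utzer, F. Yasumura, \emph{Nonassociative gradings on infinite-dimensional triangular algebras}, arXiv:2611.11767.
\bibitem{KoY1} P. Koshlukov, F. Yasumura, \emph{Group gradings on the Lie algebra of upper triangular matrices}, J. Algebra \textbf{477} (2017), 294--311.
\bibitem{KoY2} P. Koshlukov, F. Yasumura, \emph{Group gradings on the Jordan algebra of upper triangular matrices}, Linear Algebra Appl. \textbf{534} (2017), 1--12.
\bibitem{KoY3} P. Koshlukov, F. Yasumura, \emph{Gradings on the algebra of triangular matrices as a Lie algebra: revisited}, J. Algebra \textbf{664} (2025), 756--779.
\bibitem{LL} G. Leger, E. Luks, \emph{Cohomology theorems for Borel-like solvable Lie algebras in arbitrary characteristic}, Canad. J. Math. \textbf{24} (1972), 1019--1026.
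\bibitem{PRZ} D. Pagon, D. Repov\v{s}, M. Zaicev, \emph{Group gradings on finite dimensional Lie algebras}, Algebra Colloq. \textbf{20} (2013), 573--578.
\bibitem{St} R. Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.
\bibitem{To} A. K. Tolpygo, \emph{Cohomologies of parabolic Lie algebras}, Math. Notes \textbf{12} (1972), 585--587.
\bibitem{VZ} A. Valenti, M. Zaicev, \emph{Abelian gradings on upper block triangular matrices}, Canad. Math. Bull. \textbf{55} (2012), 208--213.
\bibitem{Y} F. Yasumura, \emph{Group gradings on upper block triangular matrices}, Arch. Math. \textbf{110} (2018), 327--332.
\end{thebibliography}
\end{document}
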